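# Raman scattering in a higher-order cubic Ginzburg–Landau equation: from a smooth finite-dimensional attractor to frequency runaway and chaotic mode hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the periodic, diffusion-free cubic Ginzburg–Landau equation with third-order dispersion, self-steepening and stimulated Raman scattering. Its known limit sets attract only in the weak $L^2$ topology. For every positive Raman coefficient and nonresonant dispersion, we prove that $H^1$-bounded solutions are attracted in $C^\infty$ to a compact set on which the equation reduces exactly to finitely many Lipschitz ordinary differential equations. For weak gain, we find a sharp Raman threshold above which all nonzero bounded solutions converge to continuous waves. When the self-steepening coefficient $\mu$ vanishes, we classify all global solutions: either the finite-dimensional description applies, or the mean frequency is unbounded above. The second alternative is realized by solutions that hop between modes according to an arbitrary symbol sequence.

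## I. Introduction

The nonlinear Schrödinger (NLS) equation and its dissipative counterpart, the complex Ginzburg–Landau (CGL) equation, govern wave envelopes in many physical settings [1]. For femtosecond optical pulses they must be corrected by third-order dispersion, self-steepening and stimulated Raman scattering (SRS) [2]. The last effect shifts the mean frequency of a pulse [3].

A basic question about a dissipative model is whether finitely many degrees of freedom describe its long-time behavior. For CGL equations with diffusion, parabolic smoothing yields finite-dimensional attractors [4], and Lipschitz reductions to ordinary differential equations are available [5]. Averaged attractors [6] and Shilnikov chaos [7] have been obtained when large third-order dispersion is added. All these results concern equations with diffusion.

The diffusion-free model with linear gain and cubic loss was studied by Achilleos *et al.* [8]. From the power balance they obtained limit sets that are weakly compact in $L^2$. Their simulations showed orbital connections, limit cycles, tori and chaos, as well as a return to steady states for stronger SRS. They left open the identification of a finite-dimensional attractor and of a reduced system.

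Kishimoto and Tsutsumi [9] later showed that, without gain and loss, the Raman term contains a Cauchy–Riemann operator. They deduced that some Sobolev data launch no solution, and that $H^1$ solutions are smooth in the interior of their time interval. One should therefore study the solutions that exist globally, without presupposing a semiflow. Ellipticity does not by itself give finite dimension, since elliptic equations can have infinite-dimensional trajectory attractors [10].

Our findings are as follows. First, for the full model, the weak limit set of an $H^1$-bounded solution attracts in every Sobolev norm, and its dynamics is finite-dimensional in the sense of Romanov [11]. Second, for $\mu=0$, boundedness is equivalent to an upper bound on one scalar, the mean frequency. Third, for weak gain, SRS eliminates complex bounded dynamics above the sharp threshold $\pi\sigma_R=|\delta|L$. Fourth, for $\mu=0$, every positive Raman coefficient produces chaotic mode hopping, which the weak limit set does not detect.

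Section II introduces the model and states the results on the attractor. Section III treats the dynamical regimes, and Section IV concludes. The longer proofs are in the Appendices.

## II. The model and its attractor

We consider $2L$-periodic solutions of
$$
iu_t-\tfrac s2u_{xx}+|u|^2u=i\gamma u+i\delta|u|^2u+i\mu(|u|^2u)_x+i\beta u_{xxx}+(\sigma_R+i\nu)u(|u|^2)_x, \tag{1}
$$
with $s=\pm1$ and $\mu,\nu\in\mathbb R$. Throughout, we assume
$$
\gamma>0,\quad\delta<0,\quad\sigma_R>0,\quad\beta\ne0,\quad K:=\frac{sL}{3\pi\beta}\notin\mathbb Z. \tag{2}
$$
The last condition is the nonresonance condition of [9]. It holds whenever $L/\beta$ is rational, as in the simulations of [8].

Put $\kappa=\pi/L$, $b=3\beta\kappa^3$, $c=\delta+i$, $\sigma=\kappa\sigma_R$ and $\zeta=\sigma+i\kappa\nu$. After rescaling the period to $2\pi$, Eq. (1) becomes $u_t=\mathcal Lu+\gamma u+\mathcal N(u)$, where
$$
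\mathcal L=\tfrac b3\partial_x^3-\tfrac i2bK\partial_x^2,\qquad
\mathcal N(u)=c|u|^2u+\kappa\mu(|u|^2u)_x-i\zeta u(|u|^2)_x.
$$
The symbol of $\mathcal L$ is $i\omega_n$, with $\omega_n=\frac12bKn^2-\frac13bn^3$.

We write $u=\sum a_ne^{inx}$, $\langle n\rangle=1+|n|$, $\|u\|_r^2=\sum\langle n\rangle^{2r}|a_n|^2$ and $\|u\|=\|u\|_0$. The projection onto $|n|\le N$ is $P_N$. A *solution* is continuous in time with values in $H^3$, as in [8]. Its power and mean frequency are
$$
m=\|u\|^2,\qquad\Omega=m^{-1}\sum n|a_n|^2.
$$
The power obeys
$$
\dot m=2\gamma m+2\delta\big\||u|^2\big\|^2\le2m(\gamma-|\delta|m). \tag{3}
$$
In particular, a nonzero solution has $m>0$ at all times.

Let $\mathcal A_M$ be the set of values $u(0)$ of solutions defined for all $t\in\mathbb R$ with $\sup_t\|u\|_1\le M$ and $\inf_tm>0$.

**Theorem 1.** *For all $\mu,\nu$ and $M$, the following hold.*

1. *The set $\mathcal A_M$ is compact in every $H^r$.*
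2. *Let $u$ be a nonzero solution on $[0,\infty)$ with $\sup_t\|u\|_1\le M$. Its weak $L^2$ limit set lies in $\mathcal A_M$ and attracts $u(t)$ in every $H^r$.*
3. *There are $N$ and $C$ such that $\|u-\tilde u\|\le C\|P_N(u-\tilde u)\|$ for all $u,\tilde u\in\mathcal A_M$. Thus $\mathcal A_M$ has fractal dimension at most $4N+2$ in $L^2$. The map $P_N$ conjugates the dynamics on $\mathcal A_M$ to the flow of a Lipschitz vector field on $\mathbb C^{2N+1}$, restricted to a compact invariant set.*

The dependence on $M$ cannot be removed. Each circle of continuous waves (cw),
$$
\mathcal C_n=\big\{\sqrt{\gamma/|\delta|}\,e^{i(nx+\theta)}:\theta\in\mathbb R\big\},
$$
is invariant, and no compact set contains all of them.

The next result assumes no bound on the solution.

**Theorem 2.** *Let $\mu=0$. Every nonzero solution on $[0,\infty)$ satisfies exactly one of the following.*

*(a) $\sup_t\|u\|_1<\infty$, so that Theorem 1 applies.*

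*(b) $\|u_x\|/\|u\|\to\infty$ and $\limsup\Omega=+\infty$ as $t\to\infty$.*

Theorem 1 is proved in Appendices A and B, and Theorem 2 in Appendix C.

## III. Dynamical regimes

### A. Regime of steady states and orbital connections

**Theorem 3.** *Let $\mu,\nu$ be arbitrary and suppose that $\pi\sigma_R>|\delta|L$. For each $M$ there is $\gamma_0>0$ such that the following hold for $0<\gamma<\gamma_0$.*

1. *Every nonzero solution on $[0,\infty)$ with $\sup_t\|u\|_1\le M$ converges, in every $H^r$, to one circle $\mathcal C_n$.*
2. *Every orbit in $\mathcal A_M$ is a cw or a connection from some $\mathcal C_n$ to some $\mathcal C_l$ with $l>n$.*

*If $\mu=0$, then $\gamma_0$ is independent of $M$.*

The proof, in Appendix C, constructs a Lyapunov function.

### B. Regime of space-time periodic intensity

The threshold in Theorem 3 is sharp.

**Proposition 4.** *Let $\pi\sigma_R<|\delta|L$ and $3K/2\notin\mathbb Z$. For all small $\gamma>0$ there is a solution whose intensity is a nonconstant traveling wave of nonzero speed.*

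*Proof.* We seek $a_n=\sqrt\gamma\,v_n\exp\{i[n\omega_1+\gamma(\theta_0+n\theta_1)]t\}$ with constant $v_n$, real $\theta_0,\theta_1$, and $v_0,v_1>0$. The equations are
$$
i(\theta_0+n\theta_1)v_n=i\gamma^{-1}D_nv_n+v_n+\mathcal N(v)_n,\qquad D_n=-\tfrac b3n(n-1)\big(n+1-\tfrac32K\big).
$$
For $n\ne0,1$ we have $|D_n|\gtrsim\langle n\rangle^3$, and we multiply the equation by $\gamma/D_n$. The resulting system is smooth in $(v,\theta_0,\theta_1,\gamma)$ for $v\in H^3$. At $\gamma=0$ it gives $v_n=0$ for $n\ne0,1$.

With $I_n=v_n^2$, the real parts of the two remaining equations are then
$$
|\delta|I_0+(2|\delta|+\sigma)I_1=1,\qquad(2|\delta|-\sigma)I_0+|\delta|I_1=1.
$$
This system is nonsingular, with positive solution $I_{0,1}=(|\delta|\pm\sigma)/(3\delta^2-\sigma^2)$. The imaginary parts determine $\theta_0$ and $\theta_1$. The Jacobian is block triangular and invertible, so the implicit function theorem applies. The speed is nonzero for small $\gamma$ because $\omega_1\ne0$. ∎

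### C. Regime of chaotic mode hopping

**Theorem 5.** *Let $\mu=0$, let $D\ge2$ be an integer, and let $\varepsilon>0$. There are $T,m_0,q_0>0$ with the following property. Take any integer $q\ge q_0$ and any integers $(k_j)_{j\in\mathbb Z}$ with $\Delta_j=k_j-k_{j-1}\in\{1,\dots,D\}$. Then there is a smooth solution, defined for all $t\in\mathbb R$, with $m_0\le m\le\gamma/|\delta|$ and*
$$
\sup_x\left|\frac{|u|^2}{m}-1-\cos(q\Delta_jx+\phi_j)\right|\le\varepsilon\quad\text{at }t=\frac{jT}q,
$$
$$
\sup_x\left|\frac u{\sqrt m}-e^{i(qk_jx+\phi_j')}\right|\le\varepsilon\quad\text{at }t=\frac{(j+\frac12)T}q,
$$
*for all $j$ and suitable phases $\phi_j,\phi'_j$. The intensity stays bounded in $C^2$, and $u(t)\to0$ weakly in $L^2$ as $t\to\infty$.*

The proof is in Appendix D. The intensity fringes spell out the sequence $(\Delta_j)$, which may be periodic, quasi-periodic or random. If two sequences differ at $j$, their normalized intensities at time $jT/q$ are at least $1-2\varepsilon$ apart in the supremum norm. For $\varepsilon<1/2$, the number of distinguishable intensity histories therefore grows at an exponential rate of at least $(q/T)\log D$.

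These solutions realize alternative (b) of Theorem 2. Their weak limit set is $\{0\}$, although their power does not decay.

## IV. Conclusions

For bounded solutions, SRS supplies the compactness and finite-dimensionality that diffusion supplies in the usual CGL equation. It also allows an unbounded frequency drift. When $\mu=0$, this drift is the only obstruction to a finite-dimensional description.

Several questions remain. Theorems 2 and 5 are proved only for $\mu=0$, and we give no numerical value for $N$. The weak-gain regime of Theorem 3 differs from the regime simulated in [8]. Finally, we do not claim that the solutions of Theorem 5 are stable, or that they are the chaotic states observed there.

## Appendix A: Existence of a smooth attractor

Let $\Gamma$ be the set of integer quadruples with
$$
n_1-n_2+n_3=n_4,\qquad h:=n_1-n_2\ne0,\qquad h':=n_3-n_2\ne0,
$$
and let $\Gamma_n$ be its slice $n_4=n$. By (2), on $\Gamma$,
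$$
\Phi:=\omega_{n_1}-\omega_{n_2}+\omega_{n_3}-\omega_{n_4}=bhh'(n_1+n_3-K),\qquad|\Phi|\gtrsim|hh'|\langle n_1+n_3\rangle. \tag{A1}
$$
Separating the terms with $hh'=0$ gives
$$
\dot a_n=(i\omega_n+\lambda_n)a_n+\sum_{\Gamma_n}(c+i\kappa\mu n+\zeta h)a_{n_1}\bar a_{n_2}a_{n_3}, \tag{A2}
$$
$$
\lambda_n=\gamma+(c+i\kappa\mu n)(2m-|a_n|^2)+\zeta m(n-\Omega).
$$

The next lemma follows the smoothing scheme of [9]. That work starts from a pointwise $H^1$ bound, whereas Theorem 2 requires starting from a time-integrated one.

**Lemma A.** *Let $u$ be a solution on $J=[t_0-1,t_0+1]$ with $0<m_0\le m\le m_1$. Put $g=1+\|u\|_1^{3/2}+\|\mathcal N(u)\|$, and suppose that $\int_Jg^{4/3}\le E$. Then $\|u(t_0)\|_r\le C(r,m_0,m_1,E)$ for every $r$.*

*Proof.* Put $F=\gamma u+\mathcal N(u)$. The function $\|(I-P_H)u\|$ has derivative bounded by $\|F\|\lesssim g$, so it is $\frac14$-Hölder uniformly in $H$. Its square has integral $O(H^{-2})$. It therefore tends to zero uniformly on $J$ as $H\to\infty$, at a rate depending only on $m_1$ and $E$.

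For $r\ge2$ and $Z\ge1$, put
$$
\varphi(n)=\langle n\rangle^2\min(\langle n\rangle,Z)^{r-2},\qquad X(t)=\sup_n\varphi(n)|a_n(t)|.
$$
Then $X$ is finite and continuous. Both $\varphi$ and $\varphi/\langle n\rangle$ are nondecreasing in $|n|$ and doubling, uniformly in $Z$. No constant below depends on $Z$.

Define
$$
U_n=\sum_{\Gamma_n}\chi\,a_{n_1}\bar a_{n_2}a_{n_3},\qquad\chi=\frac{c+i\kappa\mu n+\zeta h}{i\Phi}.
$$
Let $V_n$ be the sum of the three expressions obtained from $U_n$ by replacing one factor $a$ by $F$. Then $z_n=a_n-U_n$ satisfies
$$
\dot z_n=(i\omega_n+\lambda_n)z_n+\lambda_nU_n-V_n. \tag{A3}
$$

Set $w_1=\langle n-n_1\rangle^{-1}$, $w_2=\langle n+n_2\rangle^{-1}$ and $w_3=\langle n-n_3\rangle^{-1}$. Since $2n=h+h'+n_1+n_3$, (A1) gives $|\chi|\lesssim w_1w_2+w_1w_3+w_2w_3$. Any two inputs parametrize $\Gamma_n$, so $\sum_{\Gamma_n}|\chi|^2\le C$.

Call an input $n_i$ *dominant* if the other two have modulus less than $|n_i|/4$. In that case $|n|\sim|n_i|$ and $|\chi|\lesssim w_i/\langle n\rangle$. This part of $\chi$ has $\ell^2$ norm $O(\langle n\rangle^{-1/2})$. If no input is dominant, two inputs have modulus at least $|n|/12$.

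Bound the factor of largest frequency using $X$, and apply Cauchy–Schwarz to the rest. By the first paragraph,
$$
\varphi(n)|U_n|\le\varepsilon_HX\quad\text{for }|n|>H,\qquad\text{where }\varepsilon_H\to0\text{ as }H\to\infty.
$$

The same argument bounds $\varphi(n)|V_n|$ by $C\|F\|X$, except for the terms in which $F$ carries a dominant input. For those terms we use
$$
\frac{\varphi(n)}{\langle n\rangle}|F_n|\lesssim(1+\|a\|_{\ell^1}^2)X.
$$
The sum of $w_i$ times the two other factors is at most $C\|a\|_{\ell^1}\|a\|_{\ell^2}$. Since $\|a\|_{\ell^1}^2\lesssim\|u\|\|u\|_1$, we obtain $\varphi(n)|V_n|\lesssim gX$ in all cases.

Now let $[t-\ell,t+\ell]\subset J$. Integrate (A3) from $t+\ell$ if $n>H$, and from $t-\ell$ if $n<-H$. We have $\operatorname{Re}\lambda_n=\sigma mn+O(g)$ and $|\lambda_n|\lesssim|n|+g$. The propagator is thus bounded by $Ce^{-\sigma m_0|n||t-t'|}$, and Hölder's inequality yields
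$$
X(t)\le CH^r+C\big(e^{-\sigma m_0H\ell}+\varepsilon_H+H^{-1/4}\big)\max_{|t'-t|\le\ell}X(t').
$$

Let $d(t)=\operatorname{dist}(t,\partial J)$, and choose $t$ to maximize $d^rX$. Take $\ell=d(t)/2$ and $H=H_0/\ell$. The maximum on the right is at most $2^rX(t)$, so the last term is absorbed when $H_0$ is large. Hence $X(t_0)\le d(t)^rX(t)\le C$. Letting $Z\to\infty$ proves the lemma, since $r$ is arbitrary. ∎

*Proof of Theorem 1, parts 1 and 2.* If $\|u\|_1\le M$, then $\|u\|_{L^\infty}^2\lesssim M\sqrt m$. By (3), there is $m_0>0$ such that $\dot m\ge\gamma m$ whenever $m\le m_0$. A nonzero forward solution therefore has $m\ge m_0$ eventually. An orbit in $\mathcal A_M$ has $m\ge m_0$ always, since otherwise $m\to0$ as $t\to-\infty$.

As $\|\mathcal N(u)\|\lesssim M^3$, Lemma A bounds $u$, and hence $u_t$, in every $H^r$. These bounds are uniform on $\mathcal A_M$, and hold for large $t$ along a forward solution.

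By Arzelà–Ascoli, any sequence of orbits in $\mathcal A_M$ has a subsequence converging in $C_{\rm loc}(\mathbb R;H^r)$ for all $r$. The same holds for translates $u(\cdot+t_j)$ with $t_j\to\infty$. The limits are solutions with $m\ge m_0$ and $\|u\|_1\le M$. Both assertions follow. ∎

## Appendix B: Finite-dimensional reduction

We combine a cone argument, as in spatial averaging [12,5], with an order-by-order reduction to constant coefficients of the kind used in [13].

Let $u,\tilde u$ be orbits in $\mathcal A_M$, and put $d=u-\tilde u$. Then
$$
d_t=(\mathcal L+\mathcal Q)d,\qquad\mathcal Qd=A_1d_x+B_1\bar d_x+A_0d+B_0\bar d.
$$
The coefficients and all their derivatives are bounded uniformly over such pairs. Moreover,
$$
A_1=(2\kappa\mu-i\zeta)\int_0^1|\tilde u+\theta d|^2d\theta.
$$
If $\alpha_1(t)$ denotes the spatial mean of $A_1$, then
$$
\lambda(t):=\operatorname{Re}(i\alpha_1)\ge\tfrac\sigma6\big(\|u\|^2+\|\tilde u\|^2\big)\ge\sigma m_0/3.
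$$

**Reduction.** Let negative powers of $\partial_x$ annihilate constants, and set
$$
Sd=\sum_{j=0,1}\big(p_j\partial_x^{j-2}d+q_j\partial_x^{j-2}\bar d\big),\qquad\mathcal D=\alpha_1(t)\partial_x+\alpha_0(t).
$$
Then $y=(I+S)d$ satisfies
$$
y_t=(\mathcal L+\mathcal D)y+\mathcal Rd,\qquad\mathcal R=\mathcal Q-\mathcal D-[\mathcal L,S]+S\mathcal Q-\mathcal DS+S_t.
$$
The $j$th summand of $S$ contributes to $[\mathcal L,S]d$ the leading terms
$$
b(\partial_xp_j)\partial_x^jd+b(\partial_xq_j-iKq_j)\partial_x^j\bar d.
$$
The first-order part of $\mathcal R$ therefore vanishes if
$$
b\,\partial_xp_1=A_1-\alpha_1,\qquad b(\partial_x-iK)q_1=B_1.
$$
Both equations have smooth periodic solutions, the second because $K\notin\mathbb Z$. We take $p_1$ with mean zero.

With $p_1,q_1$ fixed, the terms of order zero not involving $\alpha_0,p_0,q_0$ have the form $A_0'd+B_0'\bar d$. We remove them in the same way, with $\alpha_0$ the mean of $A_0'$. Then $\mathcal R:L^2\to H^1$ is uniformly bounded.

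Replacing $S$ by $S(I-P_{H_0})$ changes $\mathcal R$ by a smoothing operator. For large fixed $H_0$, it makes $\|S\|_{L^2\to L^2}\le\frac12$. Thus
$$
\|d\|\le2\|y\|,\qquad\|\mathcal Rd\|_1\le C\|y\|.
$$

**Cones.** For a large integer $H$, put
$$
Y=y\exp\Big(-\int_0^t\big[\operatorname{Re}\alpha_0+(H+\tfrac12)\lambda\big]dt'\Big),
$$
$$
\mathcal V=\sum_{n>H}|Y_n|^2-\frac14\sum_{n\le H}|Y_n|^2,\qquad\mathcal E=\sum_n\big|n-H-\tfrac12\big||Y_n|^2.
$$
We have $\|Y\|^2\le2\mathcal E$ and $\|Y\|_{-1}^2\le C\mathcal E/H$. For large $H$ it follows that
$$
\dot{\mathcal V}\ge\tfrac12\lambda\mathcal E-C\|Y\|\|Y\|_{-1}\ge0.
$$
Since $y$ is bounded, $Y\to0$ as $t\to+\infty$ when $H$ is large. Hence $\mathcal V\le0$ at all times, and $\sum_{n>H}|y_n|^2\le\frac14\|y\|^2$.

The same argument with $-(H+\frac12)$ and $t\to-\infty$ gives $\sum_{n<-H}|y_n|^2\le\frac14\|y\|^2$. For $N\ge H$ we conclude that
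$$
\|d\|\lesssim\|P_Hy\|\lesssim\|P_Hd\|+\|d\|_{-1}\lesssim\|P_Nd\|+N^{-1}\|d\|.
$$
Taking $N$ large proves the inequality in part 3 of Theorem 1.

Finally, $\|P_N(\mathcal L+\mathcal Q)d\|\le C_N\|d\|$. The velocity of $P_Nu$ is therefore a Lipschitz function of $P_Nu\in P_N\mathcal A_M$. Any Lipschitz extension of this function to $\mathbb C^{2N+1}$ is the required vector field. ∎

## Appendix C: The modified mean frequency

### 1. An exact identity

By (3), we may discard an initial time interval and assume $m\le2\gamma/|\delta|$. On $\mathcal A_M$ this bound holds at all times. Define
$$
v=u/\sqrt m,\quad\rho=|v|^2,\quad p_n=|v_n|^2,\quad R=\|\rho_x\|,\quad W^2=\sum(n-\Omega)^2p_n.
$$
Since $|\rho_h|\le1$, splitting the Fourier sums and applying Cauchy–Schwarz gives
$$
\|\rho\|^2-1\le\sum_{h\ne0}|\rho_h|\lesssim\min(R,R^{2/3}),\qquad\sum|v_n|\lesssim(1+W)^{1/2}. \tag{C1}
$$

A prime on a function denotes differentiation in $\tau=\int_0^tm\,dt$. We have $m'=2\gamma+2\delta m\|\rho\|^2$ and
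$$
v_n'=i(\omega_n/m+1+\kappa\mu n)v_n+G_n,
$$
$$
G_n=\sum_{h\ne0}(c+i\kappa\mu n+\zeta h)\rho_hv_{n-h}-\delta(\|\rho\|^2-1)v_n.
$$
Put $\epsilon=\gamma$ if $\mu=0$. If $\mu\neq0$, assume $\|u\|_1\le M$ and put $\epsilon=\gamma+M\sqrt\gamma$. With constants independent of $\gamma$ and $M$,
$$
|m'|\lesssim\gamma(1+R),\qquad m\sup_n|G_n|\lesssim\epsilon R. \tag{C2}
$$

For a symbol $f$ on $\Gamma$, write $\Lambda[f]=\sum_\Gamma f\,v_{n_1}\bar v_{n_2}v_{n_3}\bar v_{n_4}$. Separating the resonant terms gives
$$
R^2=2W^2+\Lambda[h^2],\qquad\|\rho\|^2=2-\sum p_n^2+\Lambda[1]. \tag{C3}
$$

Let $j_h=\sum_l(l+\frac h2-\Omega)v_{l+h}\bar v_l$, so that $|j_h|\le W$ and $j_{-h}=\bar j_h$. We compute $\Omega'=2\operatorname{Re}\sum(n-\Omega)\bar v_nG_n$. The transport term $\kappa\mu(\rho-1)v_x$ in $G$ contributes zero. For the other terms, use
$$
\sum_n(n-\Omega)\bar v_nv_{n-h}=\bar j_h+\tfrac h2\bar\rho_h,
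$$
and symmetrize under $(n_1,n_2)\leftrightarrow(n_3,n_4)$. With $\nu_*=\kappa(\mu+\nu)$, the result is
$$
\Omega'=\sigma R^2+2\delta\sum_{h\ne0}\rho_h\bar j_h+\Lambda[i\nu_*hh']. \tag{C4}
$$

### 2. Quartic corrections

We use differentiation by parts, as in [14]. Set $Q[f]=m\Lambda[f/(i\Phi)]$. For a time-independent symbol,
$$
Q[f]'=\Lambda[f]+E[f],\qquad E[f]=m'\Lambda\Big[\frac f{i\Phi}\Big]+m\sum_{k=1}^4\Lambda_k\Big[\frac f{i\Phi}\Big],
$$
where $\Lambda_k$ has $G$ in place of its $k$th factor. For our symbols, $H^3$ regularity justifies termwise differentiation. The corrections to $\Omega$ used below are real, by the symmetry $(n_1,n_3)\leftrightarrow(n_2,n_4)$.

Let $w(n)=\langle n\rangle^{-1}$. For any sequences $x_1,\dots,x_4$ and any index $k$,
$$
\sum_\Gamma w(h')w(n_1+n_3)\prod_l|x_l(n_l)|\le\|w\|_{\ell^{4/3}}^2\|x_k\|_{\ell^\infty}\prod_{l\ne k}\|x_l\|_{\ell^2}. \tag{C5}
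$$
To see this, note that $h'=n_3-n_2=n_4-n_1$ and $n_1+n_3=n_2+n_4$. After removing $x_k$, the sum is bounded by one of the form
$$
\sum_n|x(n)|\,(w*|y|)(n)\,(w*|z|)(-n).
$$
Hölder's and Young's inequalities give (C5). By symmetry, it also holds with $h$ in place of $h'$.

For $f\in\{h^2,\ hh',\ n_1+n_3-2\Omega\}$ and every $k$, (A1) gives
$$
|f/\Phi|\lesssim\big(w(h)+w(h')\big)\,w(n_1+n_3)\sum_{l\ne k}|n_l-\Omega|.
$$
Put $W_1=\min(1,W)$. At least one of $n_1,n_2$ differs from a fixed integer nearest to $\Omega$, and the corresponding factor $|v_n|$ is at most $2W_1$. Placing this factor, or $G$, in $\ell^\infty$ and using (C2), we obtain
$$
|Q[f]|\lesssim\gamma W_1W,\qquad|E[f]|\lesssim\epsilon(R+W_1)W. \tag{C6}
$$
For $f=1$, these bounds hold without the final factor $W$.

When $\mu=0$ we also need a better estimate for $f=hh'$. Here $|f/\Phi|\lesssim w(n_1+n_3)=w(n_2+n_4)$. With one factor in $\ell^\infty$, the sum over the other three is at most
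$$
C\|w\|_{\ell^{4/3}}\|(v_n)\|_{\ell^{8/5}}^2\|(v_n)\|_{\ell^1}\lesssim(1+W)^{3/4},
$$
by interpolation and (C1). Hence
$$
|E[hh']|\lesssim\gamma(1+R)(1+W)^{3/4}. \tag{C7}
$$

### 3. Proof of Theorem 2

Here $\mu=0$, and constants may depend on $\gamma$.

**Step 1: a coercive inequality.** We average only a small fraction $\eta$ of the Raman term, and use the rest to absorb the error. Set
$$
\widetilde\Omega=\Omega-Q[\eta\sigma h^2+i\nu_*hh'].
$$
Equations (C1), (C3), (C4), (C6) and (C7) give
$$
\widetilde\Omega'\ge(1-\eta)\sigma R^2+2\eta\sigma W^2-C\eta(1+R)W-CR^{2/3}W-C(1+R)(1+W)^{3/4}.
$$
The only quadratic error satisfies $C\eta RW\le\eta\sigma W^2+C'\eta R^2$. Fixing $\eta$ small, we find $c_0>0$ such that
$$
\widetilde\Omega'\ge c_0(R^2+W^2)-C,\qquad|\widetilde\Omega-\Omega|\le CW. \tag{C8}
$$

**Step 2: the runaway case.** Let $\tau_\infty=\int_0^\infty m\,dt$. We have
$$
\log m(t)=\log m(0)+2\gamma t-2|\delta|\int_0^\tau\|\rho\|^2d\tau.
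$$
Since $m$ is bounded, (C1) shows that
$$
\tau_\infty<\infty\quad\Longrightarrow\quad\int_0^{\tau_\infty}R^{2/3}d\tau=\infty. \tag{C9}
$$
By (C8), $\tau_\infty<\infty$ therefore forces $\widetilde\Omega\to+\infty$.

Suppose that $\sup\Omega<\infty$. By (C8), $y=\widetilde\Omega-\sup\Omega$ obeys $y'\ge c_1y_+^2-C$ with $c_1>0$. Since $y$ does not blow up before $\tau_\infty$,
$$
y\le C+C/(\tau_\infty-\tau).
$$
If $\tau_\infty$ were finite, (C8) would give $\int_0^\tau R^2\lesssim(\tau_\infty-\tau)^{-1}$. By Hölder's inequality, the integral of $R^{2/3}$ over $\tau_\infty-\tau\sim2^{-j}$ would be $O(2^{-j/3})$, contradicting (C9). Thus $\tau_\infty=\infty$, and $\widetilde\Omega$ is bounded above.

Consequently, $\widetilde\Omega\to+\infty$ implies $\limsup\Omega=+\infty$. It also implies $\|v_x\|=(\Omega^2+W^2)^{1/2}\to\infty$, so (b) holds.

It remains to treat the case $\liminf\widetilde\Omega<+\infty$, in which $\tau_\infty=\infty$.

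**Step 3: a barrier.** We claim that there is $B$ such that $\widetilde\Omega$ cannot descend from $A+B$ to $A-B$ when the integer $A$ has large modulus.

Suppose that it does, on an interval throughout which $|\widetilde\Omega-A|\le B$. For large $B$, (C8) shows that this interval has length at least two. It also gives $\int(R^2+W^2)\le C(1+B)$ on every unit subinterval. On the first and last unit subintervals the bound is independent of $B$, because the increment of $\widetilde\Omega$ there is nonpositive.

Hence there are times $\tau_1\le\tau_2$ at which $W\le C$ and
$$
\Omega(\tau_1)\ge A+B-C,\qquad\Omega(\tau_2)\le A-B+C.
$$
By Chebyshev's inequality, $Y=\sum_{n<A}p_n$ satisfies $Y(\tau_1)\le C/B^2$ and $Y(\tau_2)\ge1-C/B^2$.

From (A2) and (C3),
$$
Y'=2\sum_{n<A\le l}p_np_l\big[\sigma(n-l)+|\delta|(p_n-p_l)\big]+2\operatorname{Re}\Lambda[f],
$$
where $f=(c+\zeta h)\mathbf 1_{n_4<A}-\delta Y$. The first term is at most
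$$
\psi(Y):=2Y(1-Y)(|\delta|Y-\sigma).
$$

We have $|f/\Phi|\lesssim w(h')w(n_1+n_3)$. When the three $\ell^2$ factors equal $v$, estimate (C5) improves, up to a constant, by the factor
$$
\theta=\min\{1,\ |A|^{-1/4}+(B+W)/|A|\}.
$$
Indeed, in the region $|n_1+n_3|\ge|A|$, the tail of $w$ has $\ell^{4/3}$ norm $O(|A|^{-1/4})$. In the complementary region, each of the pairs $(n_1,n_3)$ and $(n_2,n_4)$ has an index farther than $|A|/2$ from $A$. On such indices, $v$ has $\ell^2$ norm $O((B+W)/|A|)$.

By (C1), $|Y'|\le2\|G\|\lesssim(1+R)^{4/3}$. Therefore $\widetilde Y=Y-2\operatorname{Re}Q[f]$ satisfies
$$
|\widetilde Y-Y|\le C\theta,\qquad\widetilde Y'\le\psi(\widetilde Y)+C\theta(1+R)^{4/3}.
$$
For fixed $B$, the last term has integral $o(1)$ on unit subintervals, uniformly as $|A|\to\infty$. This follows from Hölder's inequality and $\theta^3\le\theta^2$.

Fix $y_0>0$ with $2y_0<\min(\frac12,\sigma/|\delta|)$, so that $\psi\le-c_2<0$ on $[y_0,2y_0]$. Choose $B$ large, and then $|A|$ large. Between $\tau_1$ and $\tau_2$, the function $\widetilde Y$ must cross $[y_0,2y_0]$ upwards. A crossing of duration $\ell$ would give
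$$
y_0\le-c_2\ell+(1+\ell)\,o(1),
$$
which is impossible. This proves the claim.

**Step 4: boundedness.** The barrier and $\liminf\widetilde\Omega<+\infty$ imply that $\widetilde\Omega$ is bounded above and below. By (C8),
$$
\sup_\tau\int_\tau^{\tau+1}\big(R^2+\|v\|_1^2\big)<\infty.
$$
The equation $m'=2\gamma-2|\delta|\|\rho\|^2m$ now bounds $m$ away from zero for $\tau\ge1$. Thus lengths of intervals in $t$ and in $\tau$ are comparable.

By (C1), $\|\mathcal N(u)\|\lesssim(1+R)^{4/3}$. Lemma A therefore applies with uniform constants at all large times, which gives (a).

Finally, (a) excludes (b), because $m$ is then bounded away from zero by Appendix A. ∎

### 4. Proof of Theorem 3

Here constants are independent of $\gamma$ and $M$, and we take $\epsilon\le1$. The middle term of (C4) equals
$$
|\delta|\sum_{n,l}p_np_l(n-l)(p_n-p_l)+\delta\Lambda[n_1+n_3-2\Omega].
$$
The first summand is at least $-2|\delta|W^2$, since $|n-l|\le(n-l)^2$.

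Choose $\eta$ with $|\delta|/\sigma<\eta<1$, and define
$$
\Omega_1=\Omega-Q[i\nu_*hh'],\qquad\widehat\Omega=\Omega_1-Q\big[\eta\sigma h^2+\delta(n_1+n_3-2\Omega_1)\big].
$$
Equations (C1)–(C6) give
$$
|\Omega_1-\Omega|\lesssim\gamma W,\quad|\Omega_1'|\lesssim R^2+W^2,\quad|Q[1]|\lesssim\gamma,\quad|\Lambda[1]|+|E[1]|\lesssim R+W.
$$
Besides the errors covered by (C6), differentiating $\widehat\Omega$ produces only multiples of $\Omega_1'Q[1]$ and $(\Omega_1-\Omega)(\Lambda[1]+E[1])$. Hence, for small $\epsilon$,
$$
\widehat\Omega'\ge(1-\eta)\sigma R^2+2(\eta\sigma-|\delta|)W^2-C\epsilon(R^2+W^2)\ge c_0(R^2+W^2).
$$
This fixes $\gamma_0$, independently of $M$ if $\mu=0$.

Along a bounded nonzero solution, $m$ is bounded away from zero and $\widehat\Omega$ is bounded. Thus $\int^\infty W^2dt<\infty$. The bounds of Appendix A make $W^2$ uniformly continuous, so $W\to0$.

Since $\operatorname{dist}(\Omega,\mathbb Z)\le W$, the continuous function $\Omega$ tends to an integer $l$. Then $\rho\to1$ uniformly, and (3) gives $m\to\gamma/|\delta|$. By Theorem 1, $u$ approaches $\mathcal C_l$ in every $H^r$.

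On $\mathcal A_M$, where $m$ is bounded above and away from zero, the same argument gives a circle $\mathcal C_n$ as $t\to-\infty$. The function $\widehat\Omega$ increases from $n$ to $l$. If $n=l$, then $W\equiv0$, and the orbit is a cw. ∎

## Appendix D: Construction of the hopping solutions

The resonant Raman exchange becomes linear once the total power is factored out, a fact known from the theory of Raman crosstalk [15]. We perturb this linear system on the lattice of modes $q\mathbb Z$.

**Equations.** Use $qt$ as the time variable, and call it $t$. Let $k(t)=k_j$ on the plateau $[jT,(j+1)T)$. We seek
$$
u=\sqrt m\,e^{i\vartheta(t)}v,\qquad v=\|y\|^{-1}\sum_ny_ne^{i\omega_{qn}t/q}e^{iqnx},\qquad\rho=|v|^2,
$$
where
$$
\dot y_n=\zeta m(n-k)y_n+f_n,\qquad\frac d{dt}\frac1m=\frac2q\Big(|\delta|\|\rho\|^2-\frac\gamma m\Big), \tag{D1}
$$
$$
f_n=\frac m{\|y\|^2}\Big[-\frac cq|y_n|^2y_n+\sum_{\Gamma_n}\Big(\frac cq+\zeta h\Big)e^{i\Phi_qt}y_{n_1}\bar y_{n_2}y_{n_3}\Big].
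$$
Here $\Phi_q=bqhh'(q(n_1+n_3)-K)$, so $|\Phi_q|\gtrsim q|h|$.

If (D1) holds, then (A2) shows that $\sqrt m\,v$ solves the equation up to a term $\xi(t)\sqrt m\,v$ with scalar $\xi$. The second equation of (D1) is the power balance, so $\operatorname{Re}\xi=0$. A choice of $\vartheta$ then removes $\xi$.

**Boundary conditions.** We impose one condition on each mode:

- If $n=k_j$, set $t_n=(j+\frac12)T$ and require $y_n(t_n)=1$.
- If $k_{j-1}<n<k_j$, set $t_n=jT$ and require $y_n(t_n)=0$.

The difference $n-k(t)$ is nonnegative before $t_n$ and nonpositive after it. The propagator
$$
\mathcal G_n(t,t')=\exp\Big(\zeta\int_{t'}^tm(n-k)\Big)
$$
therefore does not grow as $t$ moves away from $t_n$.

Suppose that $m\ge m_0$ and $\sigma m_0T\ge1$, and write $r=|n-k(t)|$. If $r>D$, a whole plateau on which $|n-k|\ge r-D$ lies between $t$ and $t_n$. It follows that
$$
|\mathcal G_n(t,t_n)|\le e^{D-r},\qquad\Big|\int_{t_n}^t|\mathcal G_n(t,t')|\langle n-k(t')\rangle^{-3}dt'\Big|\le C\langle r\rangle^{-4}. \tag{D2}
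$$
For the second bound, the interval has length at most $(r+1)T$, which settles the case $r\le2D$. If $r>2D$, then $|n-k|\ge r/2$ on the current and adjacent plateaus, which contribute $O(r^{-4})$. Beyond them, $|\mathcal G_n|\le e^{-r/2}$.

**Fixed point.** Let $\mathcal K$ be the set of pairs $(y,m)$ with Lipschitz components such that
$$
m_0\le m\le\gamma/|\delta|,\qquad|\dot m|\le1,\qquad|y_{k(t)}(t)-1|\le\tfrac12,
$$
$$
|y_n|\le A\langle n-k\rangle^{-4},\qquad|\dot y_n|\le A'\langle n-k\rangle^{-3}.
$$
This set is convex, and it is compact for componentwise locally uniform convergence. We choose the constants in the following order.

1. Put $A=2\sup_{r\ge0}e^{D-r}\langle r\rangle^4$. On $\mathcal K$ we then have $1\le\|\rho\|^2\le\rho_*$, where $\rho_*$ depends only on $D$.
2. Put $m_0=\gamma/(|\delta|\rho_*)$, and take $T\ge1/(\sigma m_0)$ large in terms of $\varepsilon$.
3. The weights $\langle n\rangle^{-3}$ and $\langle n\rangle^{-4}$ are stable under convolution. Hence $|f_n|\le C_A\langle n-k\rangle^{-3}$, with $C_A$ independent of $q$ and $A'$. Put $A'=C_A+|\zeta|A\gamma/|\delta|$.

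Given $(y,m)\in\mathcal K$, define
$$
\tilde y_n(t)=y_n^0(t)+\int_{t_n}^t\mathcal G_n(t,t')f_n(t')\,dt',\qquad
\frac1{\tilde m(t)}=\frac{2|\delta|}q\int_{-\infty}^te^{-2\gamma(t-t')/q}\|\rho(t')\|^2dt'.
$$
Here $y_n^0=\mathcal G_n(t,t_n)$ if $n$ is one of the $k_j$, and $y_n^0=0$ otherwise. We have $y^0_{k(t)}(t)=1$ and $|y_n^0|\le\frac A2\langle n-k\rangle^{-4}$. Taking $y=y^0$ with constant $m$ shows that $\mathcal K$ is nonempty.

Integrate each oscillating term of $f_n$ by parts, using $|c/q+\zeta h|/|\Phi_q|\le C/q$. By (D2), the boundary terms are $O(q^{-1}\langle n-k(t)\rangle^{-4})$. The derivative falls on $\mathcal G_n$, on $m/\|y\|^2$, or on a factor $y$. In each case the integrand, summed over $\Gamma_n$, is at most
$$
Cq^{-1}|\mathcal G_n(t,t')|\langle n-k(t')\rangle^{-3}.
$$
The nonoscillating term of $f_n$ obeys this bound directly. Thus (D2) gives
$$
|\tilde y_n-y_n^0|\le Cq^{-1}\langle n-k\rangle^{-4}, \tag{D3}
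$$
with $C$ independent of $q$ and of the sequence $(k_j)$.

For large $q$, $\tilde y$ therefore satisfies the size conditions defining $\mathcal K$. The derivative condition follows from its differential equation and the choice of $A'$. Also $m_0\le\tilde m\le\gamma/|\delta|$ and $|\dot{\tilde m}|\le C/q$.

So the map sends $\mathcal K$ into itself, and it is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a solution of (D1). The resulting $u$ lies in $C(\mathbb R;H^3)$, and it is smooth by Lemma A.

**Profiles.** At $t=jT$, the components $y^0_{k_{j-1}}$ and $y^0_{k_j}$ equal one, and the others have $\ell^1$ norm $O(e^{-\sigma m_0T})$. At $t=(j+\frac12)T$, the components other than $y^0_{k_j}$ have $\ell^1$ norm $O(e^{-\sigma m_0T/2})$. Choosing $T$ large and then $q$ large, (D3) gives both approximations in Theorem 5.

The bounds $|y_n|\le A\langle n-k(t)\rangle^{-4}$ and $\|y\|\ge\frac12$ give the $C^2$ bound on the intensity. Since $k(t)\to\infty$, they also give weak convergence to zero. ∎
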